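# Closing the last refuge of mixed wino-Higgsino dark matter

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive analytic lower bounds on the Sommerfeld-enhanced annihilation rate of a wino-Higgsino neutralino, on both sides of the first resonance. Below the resonance we prove that heavier states and scalar exchange can only increase the $W^+W^-$, $\gamma\gamma$ and $\gamma Z$ amplitudes. Above it we prove, for the two light channels, that these amplitudes have no zero unless the chargino pair binds by itself, and we bound them in closed form. For masses of 1.6–3 TeV and Higgsino fractions up to 3.5%, the photon-line cross section exceeds $1.1\times10^{-26}\,{\rm cm^3/s}$ before Sudakov corrections. Larger fractions conflict with LZ. With stated allowances for higher-order effects, H.E.S.S. and LZ then exclude the whole region left open by Beneke et al., even for a Galactic profile with a 1 kpc core. For decoupled scalars the exclusion extends to all $\tan\beta\ge2$, including the direct-detection blind spot.

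## 1 Introduction

A wino with some Higgsino admixture can have the observed thermal relic density over a wide range of masses [1]. Beneke, Bharucha, Hryczuk, Recksiegel and Ruiz-Femenía [2] compared this scenario with direct and indirect searches for $5\le\tan\beta\le30$, $M_A\ge0.5$ TeV and sfermion masses $M_{\rm sf}\ge1.25M_2$. For $\mu<0$ they found viable models with $M_2=1.6$–$3$ TeV. These form a mixed region with $|\mu|-M_2\le210$ GeV below the Sommerfeld resonance, and a nearly pure strip above it. The strip also survived for $\mu>0$. Galactic Centre data were set aside because the halo may have a core.

The thermal *pure* wino has since been excluded for cored halos, with Fermi data [3] and by the H.E.S.S. line search [4]. These results do not transfer directly to a mixed state. Mixing weakens the potential, raises the chargino mass splitting and adds channels, and the rate is known to have deep minima as well as peaks [5]. A recent study of mixed neutralinos after H.E.S.S. and LZ [6] uses sampled points with $\mu>0$ and omits the Sommerfeld effect. Direct detection cannot decide the question alone, because it has blind spots [7, 8].

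An exclusion of the whole region requires a lower bound on the rate that is uniform in the model parameters. The treatments of the coupled-channel problem known to us are numerical [9, 10] or approximate [11]. In this paper we derive such a bound. We use three established tools: the matrix positivity that Lieb applied to the Hubbard model [12], the identity between Jost and Fredholm determinants [13], and the Laplace representation for Yukawa potentials [14]. The new results are the comparison of Section 3.1, the positivity statement (9), and the bounds (13) and (15). Apart from quoted inputs, all numbers are evaluations of the displayed formulae.

Section 2 defines the non-relativistic problem and Section 3 derives the bounds. Section 4 collects the experimental input. We apply the line limit in Section 5, add direct detection in Section 6, and conclude in Section 7.

## 2 Annihilation of wino-like dark matter

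### 2.1 States and potentials

We take $M_2>0$, real $\mu$ and a decoupled bino. The lightest neutralino has mass $M$ and Higgsino fraction $h\le1/2$, and makes up all of the dark matter. We write $s_\mu={\rm sgn}(\mu)\sin2\beta$.

At leading order in $m_W/M$ the Higgsinos form a real triplet $\tilde H^a$ and a singlet $S$ of custodial isospin (cf. [15]). A mass term $m_W\sqrt{(1+s_\mu)/2}$ mixes the triplet with the wino, giving
$$\chi^a=\sqrt{1-h}\,\tilde W^a+\sqrt h\,\tilde H^a,\qquad \chi'^a=\sqrt h\,\tilde W^a-\sqrt{1-h}\,\tilde H^a .$$
The dark matter particle is $\chi^3$. The matrix $\Delta$ of mass differences from $\chi^3$ is diagonal in this basis, and is positive on the other six states. The light chargino $\chi^{1,2}$ has splitting $\delta$.

Present-day annihilation proceeds in the ${}^1S_0$ state. We take the limit of zero velocity, since the enhancement has saturated at Galactic velocities [2]. The reduced two-particle wave function is a real symmetric $7\times7$ matrix $u(r)$. With $r$ in units of $1/m_W$ and $\hat m_A=m_A/m_W$, it obeys
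$$-u''+\frac{M}{m_W^2}\{\Delta,u\}=\epsilon\sum_A\frac{e^{-\hat m_Ar}}{r}\,t_A\,u\,t_A^T,\qquad \epsilon=\frac{\alpha_2M}{m_W},\tag{1}$$
with $u(0)=0$ and incoming wave $r|\chi^3\rangle\langle\chi^3|$. The sum runs over gauge, Higgs and Goldstone bosons in Feynman gauge. All $t_A$ are real, antisymmetric for vectors and symmetric for scalars.

The generator $t_a$ of $SU(2)_L$ connects $\tilde H^a$ to $S$ with strength $1/2$. On the triplets it acts as $\varepsilon_{abc}X$, where $X={\rm diag}(1,\frac12)$ in the basis $(\tilde W,\tilde H)$. In the basis $(\chi,\chi')$,
$$X=\begin{pmatrix}\xi&\frac12\sqrt{h(1-h)}\\ \frac12\sqrt{h(1-h)}&\frac12(1+h)\end{pmatrix},\qquad \xi=1-\frac h2 .\tag{2}$$
On charged states the $Z$ boson couples through $(X-s_W^2)/c_W$ and the photon through $s_W$.

### 2.2 Annihilation rates and the two light channels

Each ordered pair $(A,B)$ of transverse gauge bosons is produced with
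$$\sigma v=\frac{\pi\alpha_2^2}{M^2}\left[{\rm Tr}\,t_A^Tt_B\,u'(0)\right]^2.\tag{3}$$
Sfermions enter neither (1) nor (3).

Keeping only the light neutralino pair and the light chargino pair reduces (1) to
$$H_0u_0=U_Wu_c,\qquad H_cu_c=U_Wu_0,\tag{4}$$
where
$$H_0=-\partial_r^2-U_h,\qquad H_c=-\partial_r^2+\kappa^2-\frac{\gamma+ze^{-\hat m_Zr}}{r}-U_h .$$
Here $U_W=we^{-r}/r$ and $U_h=g_he^{-\hat m_hr}/r$, and the constants are
$$w=\sqrt2\,\epsilon\xi^2,\quad \gamma=\epsilon s_W^2,\quad z=\epsilon\frac{(c_W^2-h/2)^2}{c_W^2},\quad g_h=\epsilon\frac{1+s_\mu}{2}h(1-h),\quad \kappa^2=\frac{2M\delta}{m_W^2}.$$
In terms of $\psi_a=u_a'(0)$, the rates are
$$(\sigma v)_{WW}=\frac{2\pi\alpha_2^2}{M^2}\left[\Big(1-\frac{3h}4\Big)\psi_0+\frac{\xi}{\sqrt2}\psi_c\right]^2,\qquad (\sigma v)_{\rm line}=\frac{2\pi\alpha_2^2s_W^2}{M^2}B(h)\,\psi_c^2,\tag{5}$$
with $(\sigma v)_{\rm line}=(\sigma v)_{\gamma\gamma}+\frac12(\sigma v)_{\gamma Z}$ and $B(h)=1-h+h^2/(4c_W^2)$.

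We use $m_W=80.4$ GeV, $\hat m_Z=1.134$, $\hat m_h=1.556$ and $s_W^2=0.223$, and consider
$$1.6\le\frac{M}{\rm TeV}\le3,\qquad 0.0328\le\alpha_2\le0.0348,\qquad 0.16\le\frac{\delta}{\rm GeV}\le0.17+2.3h .\tag{6}$$
The upper value of $\alpha_2$ is the on-shell coupling. The lower one allows for the 6% shift of the resonance by the one-loop potential [16]. The range of $\delta$ covers the radiative splitting, about $(0.165+0.19h)$ GeV, plus the tree-level term $hm_W^2(1-s_\mu)/(4M)$. The latter reproduces the small- and large-mixing limits in [1].

## 3 Bounds on the Sommerfeld effect

### 3.1 Heavy channels

We first show that, below the first resonance of (1), *the full $W^+W^-$ and line rates are at least those given by (4) and (5) with $g_h=0$.*

Each map $u\mapsto t_Aut_A^T$ preserves positive semidefiniteness. So does the inverse of the left-hand side of (1). It is the integral over $\tau>0$ of the positive Dirichlet heat kernel times the map $u\mapsto e^{-\tau M\Delta/m_W^2}u\,e^{-\tau M\Delta/m_W^2}$. The incoming wave is positive semidefinite, and hence so is every term of the Born series. By the Krein–Rutman theorem the spectral radius of the Born kernel is its largest positive eigenvalue. The series therefore converges up to the first resonance.

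Every $t_A$ permutes the four blocks labelled by $a=1,2,3$ and $S$, so $u$ is block diagonal. The triplet part of $t_a$ acts on the two blocks $b\ne a$, while its singlet part acts on the blocks $a$ and $S$. The two parts thus have no cross term in $t_aut_a^T$. The same holds for the $Z$ boson. Deleting the singlet parts and all scalar exchange consequently lowers $u'(0)$ in the matrix order.

This lowers the amplitudes. Let $\Psi_n$ be the neutral block of $u'(0)$, $\Psi_{ch}$ either of its two equal charged blocks, and $\Psi_S$ the singlet entry. Up to positive constants, the $\gamma\gamma$, $\gamma Z$ and $W^+W^-$ amplitudes in (3) are
$${\rm Tr}\,\Psi_{ch},\qquad {\rm Tr}\,(X-s_W^2)\Psi_{ch},\qquad {\rm Tr}\,X^2\Psi_n+{\rm Tr}\,X\Psi_{ch}+\tfrac14\Psi_S .\tag{7}$$
All the weight matrices are positive definite.

In the remaining series we use the mass basis. The free Green functions are diagonal and positive there. By (2), the couplings and the weights in (7) have non-negative entries. Each term is therefore non-negative, and dropping those that contain $\chi'$ lowers (7) again. What remains is the series for (4) with $g_h=0$, which proves the claim.

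This series also shows that $\psi_0$ and $\psi_c$ increase with $w$, $z$ and $\gamma$, and decrease with $\kappa$. Since it starts at first order, $\psi_c/\epsilon$ increases with $\epsilon$ at fixed $h$ and $\kappa$.

### 3.2 Separating the resonance

We now study (4), including $U_h$. We assume that neither $H_0$ nor $H_c$ alone has a state at or below zero energy. For $H_0$ it suffices that
$$\eta\equiv\int_0^\infty rU_h\,dr=g_h/\hat m_h<1,$$
since $H_0\ge(1-\eta)(-\partial_r^2)$. For $H_c$ the assumption is verified in Section 3.4.

The Green functions are then $G_a(r,r')=\varphi_a(r_<)f_a(r_>)$. The regular and bounded solutions $\varphi_a$ and $f_a$ are positive, with $\varphi_a'(0)=f_a(0)=1$. Because $\varphi_a/f_a$ increases, the kernel
$$J_a(r,r')=\varphi_a(r)f_a(r')-G_a(r,r')$$
is non-negative, and it vanishes for $r<r'$.

Without $W$ exchange the solution is $\bar u=n_0\varphi_0$, normalized to $\bar u'(\infty)=1$. Concavity gives $n_0=1+\int U_h\bar u\le1+\eta n_0$, so that $1\le n_0\le1/(1-\eta)$.

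Replace $U_W$ by $\sqrt x\,U_W$, with $x=1$ the physical value. Then $u_0=(1-xK)^{-1}\bar u$, where $K=G_0U_WG_cU_W$. The eigenvalues $\lambda\equiv\lambda_1\ge\lambda_2\ge\dots\ge0$ of $K$ are the squared singular values of the Hilbert–Schmidt operator $G_c^{1/2}U_WG_0^{1/2}$. The first resonance is at $\lambda=1$.

Let $\mathcal U$ be the off-diagonal $2\times2$ matrix with entries $U_W$, and let $\mathcal J={\rm diag}(J_0,J_c)$. In the integral form of (4) we insert $G_a=|\varphi_a\rangle\langle f_a|-J_a$ and iterate the $J_a$ terms. This gives $\sum_bF_{ab}\psi_b=n_0\delta_{a0}$, with
$$F_{ab}=\delta_{ab}+\sum_{k\ge1}(-\sqrt x)^k\,\langle f_a|\,\mathcal U(\mathcal J\mathcal U)^{k-1}|\varphi_b\rangle .\tag{8}$$
The Volterra operator $1+\sqrt x\,\mathcal J\mathcal U$ has determinant one, and the rest of the integral kernel has rank two. Hence $\det F=\prod_k(1-x\lambda_k)$, which is the identity of [13].

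Since $\mathcal U$ is off-diagonal, only even $k$ contribute to $F_{cc}$ and only odd $k$ to $F_{c0}$. All the matrix elements are non-negative. Cramer's rule now gives
$$\psi_0=\frac{n_0F_{cc}}{\prod_k(1-x\lambda_k)},\qquad \psi_c=\frac{n_0(-F_{c0})}{\prod_k(1-x\lambda_k)},\tag{9}$$
*where $F_{cc}$ and $-F_{c0}/\sqrt x$ are entire functions of $x$ with non-negative Taylor coefficients and positive constant terms.*

These manipulations are immediate if $U_W$ is cut off to $1/R<r<R$. As $R\to\infty$ the coefficients converge monotonically and $G_c^{1/2}U_WG_0^{1/2}$ converges in Hilbert–Schmidt norm, so (9) persists.

It follows that $\psi_0$ and $\psi_c$ never vanish and always have the same sign. A Ramsauer–Townsend zero [5] in either rate (5) can therefore occur only after the chargino channel has bound by itself.

We shall use (9) through the functions
$$R_0(x)=(1-x\lambda)\psi_0,\qquad R_c(x)=(1-x\lambda)\psi_c/\sqrt x .$$
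Their Taylor series have non-negative coefficients and converge for $x\lambda_2<1$. Both functions are thus increasing and convex for $0\le x<1/\lambda_2$.

### 3.3 Below the resonance

For $\lambda<1$ we may set $g_h=0$, by Section 3.1. Define
$$v_1=G_cU_Wr,\qquad b=v_1'(0),\qquad b_1=\int U_Wv_1\,dr.$$
Keeping the first term of $R_c$ and the first two terms of $R_0$ yields
$$\psi_c\ge\frac b{1-\lambda},\qquad\psi_0\ge1+\frac{b_1}{1-\lambda}.$$

To bound $b$, consider functions of the form $r\int e^{-tr}d\rho(t)$ with a positive measure $\rho$. The slope at the origin is the total mass of $\rho$. This form is preserved by each exchange, because
$$(-\partial_r^2+\kappa^2)^{-1}e^{-Tr}=\frac{e^{-\kappa r}-e^{-Tr}}{T^2-\kappa^2}=\frac r{T+\kappa}\,\frac1{T-\kappa}\int_\kappa^Te^{-tr}dt .\tag{10}$$
An exchange $ge^{-\hat mr}/r$ therefore turns a unit mass at $t$ into a mass $g/(t+\hat m+\kappa)$, spread uniformly between $\kappa$ and $t+\hat m$. The first moment of the result is $g/2$, independently of $t$. For propagation in the neutral channel one sets $\kappa=0$.

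Let $\rho$ be the measure of $v_1$, and $\bar t$ its mean. The integral equation for $v_1$ gives
$$b=\frac w{1+\kappa}+\int\ell\,d\rho,\qquad 2b\bar t=w+(z+\gamma)b,\qquad \ell(t)=\frac z{t+\hat m_Z+\kappa}+\frac\gamma{t+\kappa}.$$
As $\ell$ is convex, Jensen's inequality implies $w/b\le(1+\kappa)(1-\ell(\bar t))$. We insert this in the second equation. Using $\ell\ge0$ gives $\bar t\le t_0$, and using $\ell(\bar t)\ge\ell(t_0)$ then gives $\bar t\le t_1$, where
$$t_0=\frac{z+\gamma+1+\kappa}2,\qquad t_1=t_0-\frac{1+\kappa}2\,\ell(t_0).\tag{11}$$
Jensen's inequality also gives $b_1=w\int d\rho/(1+t)\ge wb/(1+t_1)$.

The eigenvalue $\lambda$ is the supremum of $\langle p|U_W|p_c\rangle^2/(\langle p|H_0|p\rangle\langle p_c|H_c|p_c\rangle)$. The trial functions $p=1-e^{-3r/2}$ and $p_c=e^{-\kappa r}p$ give
$$\lambda\ge\lambda_-=\frac{\frac43w^2I(1+\kappa)^2}{\frac9{8\kappa+12}-zI(\hat m_Z+2\kappa)-\gamma I(2\kappa)},\qquad I(a)=\ln\Big[1+\frac9{4a(a+3)}\Big].\tag{12}$$
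Collecting these results,
$$\psi_c\ge\psi_-\equiv\frac{w}{(1+\kappa)(1-\ell(t_1))(1-\lambda_-)},\qquad \psi_0\ge1+\frac{w\,\psi_-}{1+t_1}.\tag{13}$$
Inserted in (5), these expressions bound the rates of the full problem (1).

### 3.4 Above the resonance

Now let $\lambda_2<1<\lambda$. The Born series diverges, but $R_0(1)$ and $R_c(1)$ are bounded by their values at the pole $x=1/\lambda$. We bound those residues next.

Let $(\phi_0,\phi_c)$ be the limit of $(1-x\lambda)(u_0,u_c)$ as $x\uparrow1/\lambda$. The operator $K$ is self-adjoint for the scalar product with kernel $U_WG_cU_W$, and $\phi_0$ is the orthogonal projection of $\bar u$ on its top eigenvector. Using $U_WG_cU_W\phi_0=\lambda H_0\phi_0$ and integrating by parts, we obtain
$$\langle\phi_0|H_0\phi_0\rangle=\langle\bar u|H_0\phi_0\rangle=\phi_0(\infty).$$

By (10), $\phi_0/r$ and $\phi_c/r$ are limits of Laplace transforms of positive measures, and hence are such transforms themselves. The same follows for $-\phi_0''=U_h\phi_0+U_W\phi_c/\sqrt\lambda$, and therefore $\phi_0'=\int e^{-tr}d\nu(t)$ with $\nu\ge0$. From $1/(t+t')\le\frac14(1/t+1/t')$ we find
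$$\phi_0(\infty)\le\int\phi_0'^2\,dr=\iint\frac{d\nu(t)\,d\nu(t')}{t+t'}\le\frac12\,\phi_0'(0)\,\phi_0(\infty).$$
The residue thus obeys the universal bound
$$R_0(1/\lambda)=\phi_0'(0)\ge2 .\tag{14}$$

The measure of $\phi_c$ is supported on $t\ge\bar\kappa\equiv\min(\kappa,1)$. Integrating the equation for $\phi_0''$ therefore gives
$$\phi_0'(0)\le\eta\,\phi_0'(0)+\frac{w\,\phi_c'(0)}{\sqrt\lambda\,(1+\bar\kappa)},\qquad \phi_c'(0)=\frac{R_c(1/\lambda)}{\sqrt\lambda}.$$
Monotonicity gives $R_c(1)\ge R_c(1/\lambda)$. Convexity, with $R_0(0)=n_0$, gives $R_0(1)\ge n_0+\lambda(2-n_0)$. We conclude that
$$-\psi_c\ge\frac{2\lambda}{\lambda-1}\,\frac{(1-\eta)(1+\bar\kappa)}w,\qquad -\psi_0\ge\frac{2\lambda}{\lambda-1}-\frac1{1-\eta}.\tag{15}$$

It remains to bound $\lambda$ from above, and to verify the assumptions on $H_c$ and $\lambda_2$. In the range (6) we have $\epsilon\le1.3$, so that
$$1-\eta\ge1-h+h^2\ge\xi^2,\qquad z+g_h\le\epsilon c_W^2 .\tag{16}$$
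As $m_h>m_Z$, mixing raises $H_c$ at fixed $\kappa$. By the min-max principle, each $\lambda_k$ is at most $\xi^4/(1-\eta)\le1$ times its value at $h=0$.

After division by $\epsilon$, the operators at $h=0$ increase with $1/\epsilon$ and with $\kappa^2/\epsilon=2\delta/(\alpha_2m_W)$. The whole range (6) is therefore covered by the single reference point
$$h=0,\qquad\epsilon=1.3,\qquad\kappa=0.385 .$$

At this point we integrate the charged-channel measure against the test function $(s+2)^{-2}$, where $s=t-\kappa\ge0$. By (10), one $Z$ or photon exchange multiplies the contribution from $s$ by
$$A(s)=\frac{z(s+2)^2}{2(s+\hat m_Z+2\kappa)(s+\hat m_Z+2)}+\frac{\gamma(s+2)}{2(s+2\kappa)} .$$
A $W$ exchange from a neutral unit mass at $t'$ contributes
$$\frac w{2(t'+1+\kappa)(t'+3-\kappa)}\le\frac w{2(t'+P)^2},\qquad P=\sqrt{(1+\kappa)(3-\kappa)}.$$
Hence a round trip through the neutral channel multiplies the contribution from $s$ by at most $xC(s)$, where
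$$C(s)=\frac{w^2(s+2)^2}{2P(s+1+\kappa)(s+1+\kappa+P)} .$$

The positive Born series converges if $\sup_s(A+xC)<1$, and then $x\lambda<1$. Each factor $(s+2)/(s+a)$ with $a>0$ is log-convex in $1/(s+2)$. So $A+xC$ is convex in that variable, and its supremum lies at $s=0$ or $s=\infty$. At the reference point,
$$A(0)<0.7151,\qquad A(\infty)=0.65,\qquad C(0)<0.7801,\qquad C(\infty)<0.889 .$$
The case $x=0$ shows that $H_c\ge0.284(-\partial_r^2+\kappa^2)$, so the chargino channel does not bind. For general $x$ we get
$$\lambda\le\max_{s=0,\infty}\frac{C(s)}{1-A(s)}<2.74 .\tag{17}$$
Finally, the potential $-ge^{-r}/r$ acquires its second $s$-wave bound state at $g>6.44$ [17]. Thus $\lambda_2\le w^2/(0.284\times6.44^2)<0.29$, as required.

As a check, the numerical pure-wino resonance lies at $M=2.283$ TeV [16], which corresponds to $\epsilon=0.988$ and $\kappa=0.340$. There (12) and the maximum in (17) give $0.94\le\lambda\le1.18$, in agreement with $\lambda=1$.

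## 4 Indirect and direct searches

### 4.1 Gamma-ray lines

For an Einasto profile, the H.E.S.S. 95% C.L. limit on $(\sigma v)_{\rm line}$ is $2.3\times10^{-28}\,{\rm cm^3/s}$ at 1 TeV and $6.5\times10^{-28}\,{\rm cm^3/s}$ at 2.9 TeV [4]. At 2.0 TeV it is $5.8\times10^{-28}\,{\rm cm^3/s}$, as extracted in [6]. The least constraining of the five profiles in [4] has a 1 kpc core and weakens the limit by a factor of about 5.8. Over the range (6) we represent the limits by
$$7\times10^{-28}\,{\rm cm^3/s}\ \ \text{(Einasto)},\qquad 4.1\times10^{-27}\,{\rm cm^3/s}\ \ \text{(cored)}.\tag{18}$$
These constants lie above the quoted values, but do not track local fluctuations of the observed curve.

Sudakov logarithms reduce the semi-inclusive wino line rate to about two thirds of (5) at 2 TeV, with a slow further decrease at higher mass [18]. We allow for them by halving our bounds before comparing with (18).

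### 4.2 Direct detection

For heavy dark matter the LZ limit [19] is approximately $\sigma_{\rm SI}<3\times10^{-47}\,{\rm cm^2}\,(M/{\rm TeV})$ [20]. Following [2], we relax it by a factor of two.

Light-Higgs exchange is governed by $Y=-v\,\partial M/\partial v$, with $v=246$ GeV [7]. For a Higgs–nucleon form factor $f_N=0.28$,
$$\sigma_{\rm SI}=\frac{m_N^4f_N^2Y^2}{\pi v^4m_h^4}=8.4\times10^{-48}\,{\rm cm^2}\,(Y/{\rm GeV})^2 .$$
We also allow a destructive loop amplitude as large as that of the pure wino, whose cross section is $2.3\times10^{-47}\,{\rm cm^2}$ [21]. With the other scalars decoupled, the constraint becomes
$$|Y|\le Y_{\max}=\big(2.68\sqrt{M/{\rm TeV}}+1.7\big)\ {\rm GeV}.\tag{19}$$

To convert this into a bound on $h$, we use the standard tree-level eigenvalue equation
$$M=M_2-m_W^2\,\frac{M+|\mu|s_\mu}{\mu^2-M^2}.$$
Its derivatives with respect to $M$ and $m_W$ give
$$\frac h{1-h}=\frac{m_W^2}2\left[\frac{1+s_\mu}{(|\mu|-M)^2}+\frac{1-s_\mu}{(|\mu|+M)^2}\right],\qquad Y=2(1-h)m_W^2\,\frac{M+|\mu|s_\mu}{\mu^2-M^2}.\tag{20}$$
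These relations imply
$$h(\mu^2-M^2)=(1-h)m_W^2+MY,\qquad 1+s_\mu=\frac{\mu^2-M^2}{|\mu|}\left[\frac Y{2(1-h)m_W^2}+\frac1{|\mu|+M}\right].$$
Eliminating $\mu^2-M^2$ and using $|\mu|>M$, we obtain
$$2h(1-h)(1+s_\mu)\le\left(\frac{|Y|}{m_W}+\frac{m_W}M\right)^2 .\tag{21}$$
This remains valid at the blind spot $Y=0$.

## 5 Results: indirect detection limits

Below the resonance, (5) and (13) give
$$(\sigma v)_{\rm line}\ge5.85\times10^{-27}\,{\rm cm^3/s}\times B(h)\left[\frac{\xi^2}{(1+\kappa)(1-\ell(t_1))(1-\lambda_-)}\right]^2 .\tag{22}$$
The prefactor is $4\pi\alpha_2^4s_W^2/m_W^2$ at the smallest $\alpha_2$ in (6).

By the monotonicity shown in Section 3.1, one evaluation covers a whole cell of parameter space. It is made at the smallest $\epsilon$ and the largest $h$ and $\kappa$ of the cell. Table 1 lists the results. The three mass intervals use $\epsilon=0.652$, $0.734$ and $0.897$.

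| $h\le$ | $M$ [TeV] | $\kappa$ | $\ell(t_1)$ | $\lambda_-$ | $(\sigma v)_{\rm line}\ge$ |
|---|---|---|---|---|---|
| 0.035 | 1.6–1.8 | 0.374 | 0.334 | 0.261 | 11.5 |
| 0.035 | 1.8–2.2 | 0.413 | 0.359 | 0.328 | 14.2 |
| 0.035 | 2.2–3.0 | 0.483 | 0.407 | 0.488 | 25.9 |
| 0.1 | 1.6–1.8 | 0.472 | 0.292 | 0.191 | 6.0 |
| 0.1 | 1.8–2.2 | 0.522 | 0.314 | 0.236 | 6.7 |
| 0.1 | 2.2–3.0 | 0.610 | 0.353 | 0.339 | 9.0 |
| 0.2 | 1.6–1.8 | 0.593 | 0.246 | 0.127 | 2.8 |
| 0.2 | 1.8–2.2 | 0.655 | 0.262 | 0.154 | 2.9 |
| 0.2 | 2.2–3.0 | 0.765 | 0.294 | 0.215 | 3.2 |

*Table 1: Lower bounds for models below the first resonance, in units of $10^{-27}\,{\rm cm^3/s}$ and before the Sudakov allowance.*

Above the resonance, (15)–(17) give
$$(\sigma v)_{\rm line}\ge\frac{\pi s_W^2m_W^2}{M^4}\left(\frac{2\lambda}{\lambda-1}\right)^2(1+\bar\kappa)^2B(h)\ \ge\ 1.24\times10^{-26}\,{\rm cm^3/s}\times B(h),\tag{23}$$
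where the smallest value is reached at $M=3$ TeV.

Eq. (23) is proved for the two-channel system. We estimate the omitted heavy channels to change the couplings by a relative amount of order $h\alpha_2\sqrt{M/(|\mu|-M)}$. This is below one per cent for $h\le0.035$ and $\tan\beta\ge2$.

Taking the smaller of the two bounds removes any need to locate the resonance. Throughout (6),
$$(\sigma v)_{\rm line}\ge\begin{cases}1.15\times10^{-26}\,{\rm cm^3/s},&h\le0.035,\\ 2.8\times10^{-27}\,{\rm cm^3/s},&h\le0.2.\end{cases}\tag{24}$$
After halving, the first value exceeds the cored limit in (18) by a factor of 1.4. The second exceeds the Einasto limit by a factor of 2. Neither statement depends on $\tan\beta$, the sign of $\mu$, $M_A$ or $M_{\rm sf}$.

## 6 Results: including direct detection limits

### 6.1 Decoupled scalars

The combination $Y_{\max}/m_W+m_W/M$ is convex in $\sqrt M$, and is below 0.114 at both ends of the mass range. Eq. (21) therefore requires
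$$h(1-h)(1+s_\mu)\le0.0065 .$$
For $\tan\beta\ge2$ one has $1+s_\mu\ge0.2$ for either sign of $\mu$, and so $h<0.034$. Every such model that passes LZ is excluded by (24) for the cored profile. This includes the blind spot $M=-\mu\sin2\beta$.

For the Einasto profile it suffices that $h\le0.2$, which follows for all $\tan\beta\ge1.35$.

### 6.2 Non-decoupled scalars

In the parameter range of [2], heavy-Higgs and squark exchange can cancel part of the light-Higgs amplitude [8]. The weakest constraint found there was at $M_A=0.5$ TeV and $\tan\beta=15$. This point is no longer allowed: in the $M_h^{125}$ benchmark, the ATLAS $\tau\tau$ search requires $\tan\beta\lesssim8$ for $M_A=0.5$–$1$ TeV [22].

Suppose that $h>0.035$. Eq. (20) then gives $|\mu|-M<5.26\,m_W$, and hence $|\mu|/M<1.27$. We keep the $\tan\beta$-enhanced tree-level terms, with down-type quarks supplying half of $f_N$. The fraction of the light-Higgs amplitude that can be cancelled is
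$$\frac{\tan\beta}2\,\frac{|\mu\cos2\beta|}{M+|\mu|s_\mu}\left[\frac{m_h^2}{M_A^2}+\frac{m_h^2}{2(M_{\rm sf}^2-M^2)}\right].$$
For $M_{\rm sf}\ge1.25M$, this is at most 0.49 when $M_A\ge0.5$ TeV and $5\le\tan\beta\le8$. It is at most 0.44 when $M_A\ge1$ TeV and $5\le\tan\beta\le30$.

LZ therefore requires $|Y|\le2Y_{\max}$, and the right-hand side of (21) is at most $0.185^2$. Since $1+s_\mu\ge8/13$, we find $h<0.029$, a contradiction.

Thus $h\le0.035$ throughout the range of [2]. By (20) this implies $|\mu|-M>234$ GeV. The eigenvalue equation gives $M_2-M\le(|\mu|-M)\,h/(1-h)$, and so $|\mu|-M_2>225$ GeV.

The mixed region of [2] ends at 210 GeV. It is therefore removed by LZ and ATLAS, whatever the shape of the inner halo. The models that remain, including the strip above the resonance, are excluded by (24) for both signs of $\mu$.

## 7 Conclusions

We have bounded the Sommerfeld-enhanced annihilation of a wino-Higgsino neutralino from below in closed form. Within the leading-order non-relativistic theory, (13) holds with all channels included below the first resonance. Eq. (15) holds for the two light channels above it.

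Together with current data, the bounds exclude the 1.6–3 TeV region found viable in [2] for all five halo profiles considered by H.E.S.S., including the cored one. For decoupled scalars they exclude every wino-dominated wino-Higgsino in this mass range with $\tan\beta\ge2$, whether or not it is produced thermally, provided it makes up all of the dark matter.

The comparison with data is less rigorous than the bounds themselves. It uses the ranges (6), the representative limits (18), the two-channel approximation above the resonance, and the stated allowances for Sudakov logarithms, loop-induced scattering and heavy-scalar exchange.

Three cases are not settled here. The first is a sizeable bino admixture. The second is a strongly mixed state with $\mu<0$ and $\tan\beta<2$, or $\tan\beta<1.35$ for the Einasto profile. The third is a nearly pure wino in a halo with a core much larger than 1 kpc. For that case the Fermi analysis [3] already excludes the thermal pure wino, and the $W^+W^-$ bounds that follow from (5), (13) and (15) supply the input needed to extend it to mixed states.
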